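\documentclass[aps,prb,preprint,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Section~\ref{#1}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\cone}{\mathcal{C}}

\begin{document}

\title{Exact tunneling temperature for arbitrary acceleration,\\ and the Unruh temperature as its lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the temperature $T_*$ defined by the exponential decay, at large energy gap, of the excitation probability of a detector moving arbitrarily through the Minkowski vacuum. For Gaussian switching we prove that $1/T_*$ is exactly twice the width of the largest strip of complex proper time that the worldline maps into the forward tube. This holds for every smooth worldline, in any dimension, and for free or interacting scalar fields. A second exact formula gives the reading of a detector that is switched on near one instant only. We then prove that $T_*\ge\sup_t|a(t)|/2\pi$, where $a(t)$ is the proper acceleration, and that the equality $T_*=|a(t)|/2\pi$ at even one instant forces uniform linear acceleration. For motion along a line the bound strengthens to $(2\pi T_*)^2\ge a^2+2|\dot a|$, with optimal constants. The instantaneous Unruh temperature is also a lower bound for measurements of finite duration. An upper bound, which for linear motion is always within a factor of two of $T_*$, is obtained from the rapidity alone. As an example, the profile $a(t)=a_0\tanh(b_0t)$ has exactly $T_*=\max(a_0,2b_0)/2\pi$.
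\end{abstract}

\maketitle

%=========================================================
\section{Introduction}\label{sec:Intro}
%=========================================================
A detector carried through the Minkowski vacuum with constant proper acceleration $a_0$ is excited as it would be in a heat bath at the Unruh temperature\cite{Unruh,DeWitt} $a_0/2\pi$ (we set $\hbar=c=k_b=1$). The effect is the flat spacetime counterpart of Hawking radiation,\cite{Hawking} and is reviewed by Crispino \textit{et al.}\cite{Crispino} One short route to it is to Fourier analyze an inertial plane wave in the proper time of the accelerated observer.\cite{AlsingMilonni} Another treats the Boltzmann factor as a tunneling probability, whose exponent is the imaginary part of a classical action.\cite{Srinivasan,Parikh,deGill}

Alsing\cite{Alsing} recently carried the tunneling method over to a time-dependent linear acceleration $a(t)$, and proposed
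\be{Alsing}
T_U(t)=\frac{a(t)}{2\pi}\,\frac{2}{1+\Imm\mathcal F},\qquad
\mathcal F=a\,e^{is}\int^s ds'\,\frac{e^{-is'}}{a(s')},\qquad s=\frac2\pi\int^t dt'\,a(t').
\ee
The derivation encircles the horizon pole at each fixed time and keeps the imaginary time shift to lowest order. It gives no error estimate, and it does not connect $T_U(t)$ to a transition probability.

Transition probabilities for slowly varying acceleration were expanded about the Planck spectrum by Kothawala and Padmanabhan\cite{KP} and by Barbado and Visser.\cite{BV} Obadia and Milgrom\cite{OM} showed that the rate at a sharply defined time generically falls only as a power of the gap, so we shall use smooth switching. For circular motion the large-gap temperature is known analytically.\cite{Biermann} Good \textit{et al.}\cite{Good} found, in part numerically, that every stationary accelerated motion other than the linear one is hotter than $|a|/2\pi$ at large gap.

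The work closest to ours is that of Matsuda.\cite{Matsuda} He considers one chiral sector of a massless field in $1+1$ dimensions, a real-analytic acceleration, and asymptotically inertial motion. He shows that the decay rate of the response is at least twice the depth, in complex proper time, at which the worldline first becomes singular or leaves the tube of analyticity of the vacuum. Under further conditions he obtains equality together with the prefactor, and he extends the inequality to planar motion in $3+1$ dimensions. He also finds, by expansion and numerically, that a long burst is somewhat hotter than its peak acceleration suggests. The geometric criterion used below is his ``tube-exit rule,'' written for a general worldline.

In this work we go beyond these results in three ways.
\begin{enumerate}
\item We prove that, for Gaussian switching, the tube-exit rule is an \emph{equality} for every smooth worldline (Theorem~\ref{thm:global}). Neither analyticity, nor any behavior at infinity, nor any nondegeneracy is assumed. The essential step is a converse: exponential decay forces the worldline to be analytic and to lie in the tube. We also obtain the exact reading at a given instant (Theorem~\ref{thm:local}), which replaces \Eq{Alsing}.
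\item We prove that the large-gap temperature $T_*$ of every worldline satisfies
\be{headline}
T_*\ \ge\ \sup_t\frac{|a(t)|}{2\pi},
\ee
with a sharp correction from the jerk. If equality holds and the supremum is attained, the acceleration is uniform and linear (Theorem~\ref{thm:bound}). A version holds for measurements of finite duration (Theorem~\ref{thm:finite}). This is our main result, and to our knowledge it is new.
\item For linear motion we bound $T_*$ on both sides in terms of the rapidity (Theorem~\ref{thm:upper}), which gives exact temperatures far from the adiabatic regime.
\end{enumerate}

The paper is organized as follows. \Sec{sec:worldline} continues the worldline and the action to complex proper time. \Sec{sec:WKB} recalls constant acceleration and then derives the exact exponents. \Sec{sec:bounds} obtains the bounds by conformal mapping. \Sec{sec:Examples} treats the two profiles of Ref.~\onlinecite{Alsing}, slowly varying acceleration, and stationary motion. \Sec{sec:Conclusion} states the limits of the results and some open problems.

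%=========================================================
\section{The accelerated worldline in complex proper time}\label{sec:worldline}
%=========================================================
\subsection{The action for arbitrary acceleration $a(t)$}

Minkowski spacetime has $d\ge1$ space dimensions and signature $(-,+,\dots,+)$, and $\cone$ denotes the open forward light cone. The worldline $X^\mu(t)$ is smooth, future directed, and parametrized by proper time $t\in\mathbb R$. Its velocity, acceleration and jerk are
\be{kin}
u^\mu=\dot X^\mu,\qquad a^\mu=\dot u^\mu,\qquad j^\mu=\dot a^\mu-|a|^2u^\mu .
\ee
Both $a^\mu$ and $j^\mu$ are orthogonal to $u^\mu$. For each nonzero momentum $k$ in the closed cone $\overline\cone$, the function $-k\cdot X$ solves the Hamilton--Jacobi equation with $m^2=-k\cdot k$. We write its value on the worldline as
\be{S}
S_k(t)=-k\cdot X(t),\qquad \dot S_k(t)>0 .
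\ee

For motion along a line, with signed acceleration $a(t)$ and rapidity $\chi=\int^t a\,dt'$, the null coordinates $U=X^0-X^1$ and $V=X^0+X^1$ obey
\be{UV}
\dot U=e^{-\chi},\qquad \dot V=e^{\chi}.
\ee
In the comoving metric $ds^2=-(1+a(t)x)^2dt^2+dx^2$ of Ref.~\onlinecite{Alsing}, the same action reads
\be{HJ}
S_k(t,x)=k_+\big[U(t)-xe^{-\chi}\big]+k_-\big[V(t)+xe^{\chi}\big],\qquad k_\pm=\tfrac12(k^0\pm k^1).
\ee
This solution is exact for every $a(t)$ and has no singularity in $x$. The tunneling exponent will come from its continuation in $t$.

\subsection{The tunneling depth}

Write $z=t+iy$. Wherever $X$ can be continued,
\be{tube}
\Imm X(z)\in\cone\quad\Longleftrightarrow\quad \Imm S_k(z)>0\ \text{ for all nonzero }k\in\overline\cone .
\ee
That is, $X(z)$ lies in the forward tube\cite{SW} exactly when every wave $e^{iS_k}$ is damped.

Define the \emph{depth} $h(t)\in[0,\infty]$ as the supremum of those $y>0$ for which $X$ continues analytically along the segment from $t$ to $t+iy$, with $\Imm X(t+i\theta)\in\cone$ for $0<\theta\le y$. If $X$ is not analytic at $t$, set $h(t)=0$. We also put
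\be{Tt}
T(t)=\frac1{2h(t)},\qquad h_*=\inf_t h(t).
\ee

For linear motion, \Eq{tube} means $\Imm U>0$ and $\Imm V>0$. Since $\dot U\dot V=1$, the worldline can be continued exactly as far as $\chi$ can. Therefore $h(t)$ is the first $y>0$ at which either $\chi(t+iy)$ is singular or one of the two real integrals
\be{root}
\int_{-y}^{y}d\theta\;e^{\pm\chi(t+i\theta)}
\ee
vanishes. These integrals equal $2\Imm V(t+iy)$ and $2\Imm U(t+iy)$.

We shall use regions of the form $L=\{t+iy:\ t\in I,\ 0<y<H(t)\}$, where $I$ is an open interval and $H$ is continuous and positive. Let $D$ be the union of $L$, $I$ and the mirror image of $L$ in the real axis. Call $L$ \emph{admissible} if $X$ is holomorphic on $D$ and $\Imm X\in\cone$ on $L$. Continuations along neighboring vertical segments agree, so $L$ is admissible if and only if $H\le h$ on $I$.

%=========================================================
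\section{Tunneling temperature from the negative frequency content of plane waves}\label{sec:WKB}
%=========================================================
We take a Hermitian scalar field with zero vacuum expectation value and two-point function
\be{KL}
\langle0|\phi(X)\phi(X')|0\rangle=\int d\mu(k)\,e^{ik\cdot(X-X')},\qquad
d\mu=\int d\rho(m^2)\,\frac{d^dk}{(2\pi)^d\,2k^0}.
\ee
Here $\rho$ is a nonzero positive measure, $k^0=\sqrt{\mathbf k^2+m^2}$, and we assume
\be{tempered}
\mu(\{k^0\le K\})\le C(1+K)^{N_0}\quad\text{for some }C,\ N_0.
\ee
This is the K\"all\'en--Lehmann representation. It covers interacting fields, and free fields of any mass except $m=0$ in $d=1$.

To lowest order in its coupling, a two-level detector with gap $E$ and switching function $g$ is excited with probability proportional to\cite{DeWitt,Crispino}
\be{P}
P(E)=\int d\mu(k)\,|A_k(E)|^2,\qquad A_k(E)=\int dt\;g(t)\,e^{iEt+iS_k(t)} .
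\ee
For $E>0$, $A_k$ is the complex conjugate of the negative frequency content of the positive frequency wave $e^{-iS_k}$. We define
\be{beta}
\beta=\sup\big\{b\ge0:\ P(E)=O(e^{-bE})\text{ as }E\to+\infty\big\},\qquad T_*=1/\beta,
\ee
with $\beta=0$ if there is no such $b$. For the massless field in $d=3$ the commutator on any worldline gives\cite{Satz} $P(-E)-P(E)=(E/2\pi)\int g^2dt$. When $\beta>0$, $T_*$ is then the upper limit at large $E$ of the detailed balance temperature $E/\ln[P(-E)/P(E)]$.

\subsection{The case of constant acceleration $a_0$}

For $\chi=a_0t$ we have $\Imm V=a_0^{-1}e^{a_0t}\sin a_0y$ and $\Imm U=a_0^{-1}e^{-a_0t}\sin a_0y$. Hence $h(t)=\pi/a_0$ and $T(t)=a_0/2\pi$. The contour in \Eq{P} can be raised almost to $y=\pi/a_0$, which extracts nearly the factor $e^{-\pi E/a_0}$ from each amplitude. Its square is the Boltzmann factor. A contour shift by itself gives only an upper bound on $P$, and in this case the known Planck spectrum shows that the bound is attained. For a general worldline we need a different argument.

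\subsection{The case of arbitrary acceleration $a(t)$}

The following lemma supplies that argument. It recovers the complex worldline from the waves evaluated on it.

\begin{lemma}\label{lem:waves}
Let $L$ be a region over an interval $I$, as above. Suppose that for $\mu$-almost every $k$ the function $e^{iS_k}$ on $I$ has a continuous extension $G_k$ to $L\cup I$ that is holomorphic in $L$. Suppose also that for each $z\in L$ there are a constant $C_z$ and a function $f_z\in L^2(\mu)$ with $|G_k(z)|\le C_z+f_z(k)$ almost everywhere. Then $L$ is admissible.
\end{lemma}

\begin{proof}
By Fubini's theorem there is a mass shell on which $G_k$ exists for almost every $k$. Since $|G_k|=1$ on $I$, the reflection $G_k(\bar z)=1/\overline{G_k(z)}$ extends $G_k$ meromorphically to $D$. So $G_k'/(iG_k)$ is a meromorphic continuation of $\dot S_k=-k\cdot\dot X$. Its poles are simple, with residues in $i\mathbb Z$. Taking $d+1$ linearly independent such $k$, we see that $\dot X$ is meromorphic on $D$, with at most simple poles.

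Suppose $\dot X$ has a pole, with residue $r^\mu\ne0$. Then $k\cdot r\in i\mathbb Z$ for almost every $k$ on the shell. But the shell is connected and lies in no hyperplane, so $k\cdot r$ is a nonconstant real-analytic function on it. Each of its level sets has measure zero, and countably many of them cannot cover almost all of the shell. Thus $\dot X$ has no poles. As $D$ is simply connected, $X$ is holomorphic on $D$, and $G_k=e^{iS_k}$ in $L$.

Next fix $z\in L$, and suppose that $\xi=\Imm X(z)$ is not in $\overline\cone$. Then $\xi^0-\hat{\mathbf n}\cdot\boldsymbol\xi<0$ for some unit vector $\hat{\mathbf n}$. Choose a shell on which the assumed bound holds almost everywhere and $f_z$ is square integrable. On this shell $|e^{iS_k(z)}|$ grows exponentially with $|\mathbf k|$, uniformly in a cone of directions about $\hat{\mathbf n}$. That cone has infinite measure, which contradicts the bound.

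Hence $\Imm S_k\ge0$ on $L$ for every nonzero $k\in\overline\cone$. This harmonic function is not identically zero, because $\partial_y\Imm S_k=\dot S_k>0$ on $I$. It is therefore strictly positive, and \Eq{tube} completes the proof.
\end{proof}

\begin{theorem}\label{thm:global}
Let $g(t)=e^{-(t-t_0)^2/2\sigma^2}$, with any center and width. For every smooth worldline,
\be{main}
\beta=2h_*,\qquad\text{that is,}\qquad T_*=\sup_tT(t).
\ee
The inequality $\beta\le2h_*$ also holds without switching, $g\equiv1$, whenever the distribution $A_k(E)$ is a measurable function of $(k,E)$ for $E>0$, so that $P$ is defined.
\end{theorem}

\begin{proof}
\emph{(i) $\beta\ge2h_*$.} Let $0<y<y'<h_*$. Each $\Imm S_k$ is positive and harmonic in $0<\Imm z<y'$. Harnack's inequality gives $|\partial_t\ln\Imm S_k(t+iy)|\le\gamma$, where $\gamma=2/\min(y,y'-y)$. Since $\Imm X(iy)\in\cone$, there is an $\varepsilon>0$ such that, for all $k\in\overline\cone$,
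\be{Harnack}
\Imm S_k(t+iy)\ge e^{-\gamma|t|}\Imm S_k(iy)\ge\varepsilon\,e^{-\gamma|t|}\,k^0 .
\ee
By \Eq{tempered}, the $L^2(\mu)$ norm of $e^{iS_k(t+iy)}$ is at most $Ce^{N_0\gamma|t|/2}$.

In the strip $|e^{iS_k}|\le1$ and $g$ decays, so the contour in \Eq{P} can be moved to $\Imm z=y$. Minkowski's integral inequality then gives
\be{upperP}
\sqrt{P(E)}\le C\,e^{-yE}\int dt\;|g(t+iy)|\,e^{N_0\gamma|t|/2}.
\ee
The integral is finite, so $\beta\ge2y$.

\emph{(ii) $\beta\le2h_*$.} Let $0<y<\beta/2$. For a large enough $E_0>0$, Minkowski's inequality shows that
\be{Mk}
M_k=\int_{E_0}^\infty dE\;e^{yE}\,|A_k(E)|
\ee
belongs to $L^2(\mu)$. Let $\Theta(E)$ be a smooth step, rising from $0$ at $E_0$ to $1$ at $E_1=E_0+1$. For almost every $k$ the function
\be{Bk}
B_k(z)=\frac1{2\pi}\int dE\;\Theta(E)\,A_k(E)\,e^{-iEz}
\ee
is holomorphic in $\Imm z<y$, and is bounded there by $M_k$.

On the real axis, $ge^{iS_k}-B_k$ is continuous and bounded by $1+M_k$, and it contains only the waves $e^{-iEt}$ with $E\le E_1$. Multiplied by $e^{iE_1t}$, it is a bounded function with spectrum in the nonnegative half line. The Poisson integral of such a function is holomorphic in the upper half plane.\cite{Garnett} It is also continuous up to the axis and has the same bound.

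So $ge^{iS_k}$ extends to $0\le\Imm z<y$, with modulus at most $e^{E_1y}(1+M_k)+M_k$. Dividing by $g$, which is entire and has no zeros, we meet the hypotheses of Lemma~\ref{lem:waves}. Hence $h_*\ge y$.
\end{proof}

Thus $T_*$ does not depend on the mass or interactions of the field, or on the width of the window. A worldline that is smooth but not analytic has no exponential tail at all.

\subsection{The temperature at a given instant}

A fixed Gaussian weights a distant part of the worldline by a factor independent of $E$, so at large gap it reports the hottest instant. To resolve time we let the window narrow as the gap grows:
\be{window}
g(t)=\eta(t)\,e^{-E(t-t_0)^2/2\lambda}.
\ee
Here $\lambda>0$ is fixed, and $\eta$ is smooth, has compact support, and equals $1$ for $|t-t_0|\le\lambda$. The measurement now lasts a finite time. This scaling is that of the Fourier--Bros--Iagolnitzer transform, used for the analytic wave front sets of quantum fields in Ref.~\onlinecite{StrohmaierWitten}. Let $\beta(t_0,\lambda)$ be the exponent defined by \Eq{beta} for this window.

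\begin{theorem}\label{thm:local}
For every smooth worldline, with $h_\lambda(t)=\min\{h(t),\lambda\}$,
\be{localformula}
\min\{\beta(t_0,\lambda),\lambda\}=\inf_{|t-t_0|\le\lambda}\left[\,2h_\lambda(t)+\frac{(t-t_0)^2-h_\lambda(t)^2}{\lambda}\,\right].
\ee
\end{theorem}

\begin{proof}
Set $t_0=0$ and $w(z)=z^2/2\lambda-iz$, so that
\be{w}
A_k(E)=\int dt\;\eta(t)\,e^{-Ew(t)+iS_k(t)},\qquad \Ree w=y+\frac{t^2-y^2}{2\lambda}.
\ee
For $0<\ell<\lambda/2$ consider the lens $L_\ell=\{0<y<\lambda,\ \Ree w<\ell\}$. It lies over the interval $I_\ell=\{t^2<2\lambda\ell\}$, below the arc $H_\ell(t)=\lambda-\sqrt{\lambda^2-2\lambda\ell+t^2}$. Let $\ell_*$ be the supremum of the $\ell$ for which $L_\ell$ is admissible, or $0$ if there are none. Since $\Ree w$ increases with $y$ on $[0,\lambda]$, the right side of \Eq{localformula} is $2\ell_*$.

\emph{(i) $\beta\ge2\ell_*$.} Let $0<\ell<\ell'<\ell_*$. Choose a smooth $\vartheta\ge0$, with compact support in $I_{\ell'}$, such that $\vartheta\ge H_\ell$ on $I_\ell$ and $\vartheta<H_{\ell'}$ on $I_{\ell'}$. Deform the contour to $z=t+i\vartheta(t)$. On it $\Ree w\ge\ell$ and $\Imm S_k\ge0$.

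Split the integral with a smooth partition of unity. Near the set where $\vartheta=0$, compactness gives $|\dot S_k|\ge\varepsilon k^0$, and we integrate by parts $N$ times. On the remaining part, $\Imm S_k\ge\varepsilon k^0$. For $E\ge1$ this yields
\be{ibp}
|A_k(E)|\le C_N\,E^N(1+k^0)^{-N}e^{-\ell E}.
\ee
Taking $N>N_0/2$ gives $P=O(E^{2N}e^{-2\ell E})$, so $\beta\ge2\ell$.

\emph{(ii) $\min\{\beta,\lambda\}\le2\ell_*$.} Let $0<2\ell<\min\{\beta,\lambda\}$. Define $M_k\in L^2(\mu)$ by \Eq{Mk}, with $\ell$ in place of $y$. For $E\ge0$ we have $|A_k|\le\int|\eta|\,dt$. So for almost every $k$ the Laplace transform
\be{Laplace}
\Lambda_k(p)=\int_0^\infty dE\;e^{pE}A_k(E)
\ee
is holomorphic in $\Ree p<\ell$, and is bounded there by $C+M_k$. For $\Ree p<0$ it equals $\int dt\,\eta\,e^{iS_k}/(w(t)-p)$. Put $p=w(z)$, and use $w(t)-w(z)=(t-z)(t+z-2i\lambda)/2\lambda$. Partial fractions give
\be{Cauchy}
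w'(z)\,\Lambda_k(w(z))=K_k(z)-K_k(2i\lambda-z),\qquad K_k(z)=\int dt\;\frac{\eta(t)\,e^{iS_k(t)}}{t-z}.
\ee
This holds near the negative imaginary axis, and hence throughout the connected region $\{y<0,\ \Ree w<\ell\}$.

In $L_\ell$ define
\be{Gk}
G_k(z)=\frac1{2\pi i}\Big[K_k(z)-K_k(2i\lambda-z)-w'(z)\,\Lambda_k(w(z))\Big].
\ee
The last two terms in the bracket are holomorphic across $I_\ell$, and by \Eq{Cauchy} they sum to $-K_k$ just below it. By the Plemelj formula for a smooth density, $G_k$ is continuous up to $I_\ell$, where it equals the jump of $K_k/2\pi i$, namely $e^{iS_k}$. Also $|G_k(z)|\le C_z(1+M_k)$. Lemma~\ref{lem:waves} shows that $L_\ell$ is admissible, so $\ell\le\ell_*$.

Since $2\ell_*\le\lambda$, parts (i) and (ii) together give \Eq{localformula}.
\end{proof}

For constant acceleration and $\lambda>h$, \Eq{localformula} gives $2h-h^2/\lambda$. The second term is the known heating by the window, and can be removed. More generally, suppose that $h(t_0)<\lambda$ and $|h(t)-h(t_0)|\le\epsilon|t-t_0|$ for $|t-t_0|\le\lambda$. The function $2h_\lambda-h_\lambda^2/\lambda$ has slope at most $2$ in $h$, and $\min_s(s^2/\lambda-2\epsilon|s|)=-\lambda\epsilon^2$. Therefore
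\be{resolution}
0\le 2h(t_0)-\frac{h(t_0)^2}{\lambda}-\beta(t_0,\lambda)\le\lambda\epsilon^2 .
\ee
In this sense $T(t_0)$ is the temperature measured at the instant $t_0$. As $\lambda\to\infty$, the right side of \Eq{localformula} tends to $2h_*$.

%=========================================================
\section{Conformal maps and bounds on the temperature}\label{sec:bounds}
%=========================================================
By \Eq{tube}, each action $S_k$ is real on the real axis and has positive imaginary part above it. Such functions are called typically real, and their Taylor coefficients are strongly constrained.\cite{Rogosinski} Turning analyticity in a strip into a bound on a rate is also the mechanism of the chaos bound.\cite{MSS} An inequality of the same form as \Eq{headline} was argued by Becattini\cite{Becattini} for a different quantity, the local temperature of an accelerated fluid in global equilibrium.

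We use two classical representations.\cite{SSV} Let $F$ be holomorphic on $\mathbb C\setminus(-\infty,0]$ and real on the positive axis. If $\Imm F\ge0$ in the upper half plane, then
\be{Pick}
F'(\zeta)=F_\infty+\int_{[0,\infty)}\frac{d\nu(s)}{(\zeta+s)^2},\qquad F_\infty\ge0,\quad \nu\ge0 .
\ee
If $Q$ is holomorphic on the same domain, positive on the positive axis, and has $\Imm Q\le0$ in the upper half plane, then
\be{Stieltjes}
Q(\zeta)=Q_\infty+\int_{[0,\infty)}\frac{d\nu(s)}{\zeta+s},\qquad Q_\infty\ge0,\quad \nu\ge0 .
\ee

\subsection{The Unruh temperature as a lower bound}

\begin{lemma}\label{lem:mixture}
Let $S$ be holomorphic in $|\Imm z|<\pi/\kappa$ and real on the real axis, with $\Imm S>0$ for $\Imm z>0$. For each real $t$ there is a probability distribution for a variable $q\in[-1,1]$ such that, for all real $\tau$,
\be{mixture}
\frac{\dot S(t+\tau)}{\dot S(t)}=\left\langle\Big(\cosh\frac{\kappa\tau}2-q\sinh\frac{\kappa\tau}2\Big)^{-2}\right\rangle .
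\ee
In particular, at $t$,
\be{moments}
\frac{\ddot S}{\dot S}=\kappa\langle q\rangle,\qquad \frac{\dddot S}{\dot S}=\frac{\kappa^2}2\big(3\langle q^2\rangle-1\big).
\ee
\end{lemma}

\begin{proof}
The map $\zeta=e^{\kappa(z-t)}$ takes the strip onto the cut plane, and $F(\zeta)=S(z)$ satisfies \Eq{Pick}. Thus $\dot S(t+\tau)=\kappa e^{\kappa\tau}F'(e^{\kappa\tau})$. With $q=(s-1)/(s+1)$,
\be{kernel}
\frac{e^{\kappa\tau}}{(e^{\kappa\tau}+s)^2}=\frac1{(1+s)^2}\Big(\cosh\frac{\kappa\tau}2-q\sinh\frac{\kappa\tau}2\Big)^{-2}.
\ee
The constant $F_\infty$ acts as a point mass at $q=1$. Dividing by $\dot S(t)=\kappa F'(1)>0$ normalizes the weights. Expansion to second order in $\tau$ gives \Eq{moments}.
\end{proof}

Let $j_\parallel$ be the component of the jerk along $a^\mu$, and set $j_\parallel=|j|$ where $a^\mu=0$.

\begin{theorem}\label{thm:bound}
In either setting of Theorem~\ref{thm:global}, every smooth worldline satisfies, at every $t$,
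\be{bound}
(2\pi T_*)^2\ \ge\ |a|^2+\max\big\{|j|,\ 2|j_\parallel|\big\}.
\ee
For linear motion the right side is $a^2+2|\dot a|$. If $2\pi T_*=|a(t_1)|$ at a single instant $t_1$, then the acceleration is uniform and linear (possibly zero) for all time.
\end{theorem}

\begin{proof}
There is nothing to prove if $T_*=\infty$. Suppose $0<T_*<\infty$, and put $\kappa=2\pi T_*$. Theorem~\ref{thm:global} gives $h_*\ge\pi/\kappa$, so Lemma~\ref{lem:mixture} applies to every $S_k$.

Fix $t$ and a unit vector $n$ orthogonal to $u(t)$, and take the null vector $k=u(t)-n$. Using $u\cdot a=0$ and $u\cdot\dot a=-|a|^2$, we have at that instant
\be{derivs}
\dot S_k=1,\qquad \ddot S_k=n\cdot a,\qquad \dddot S_k=|a|^2+n\cdot j .
\ee
Insert these in \Eq{moments}. The inequalities $\langle q^2\rangle\le1$ and $\langle q^2\rangle\ge\langle q\rangle^2$ become
\be{two}
\kappa^2\ge|a|^2+n\cdot j,\qquad \kappa^2\ge3(n\cdot a)^2-2|a|^2-2\,n\cdot j .
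\ee
In the first, take $n$ along $j$. In the second, take $n=\pm a/|a|$, or take $n$ opposite to $j$ if $a=0$. This proves \Eq{bound}. If $T_*=0$, the same argument applies with every $\kappa>0$, and the motion is inertial.

Now let $\kappa=|a(t_1)|>0$. Work in the rest frame at $t_1$, with the first axis along the acceleration. For $n=\pm a/|a|$, \Eq{moments} gives $\langle q\rangle=\pm1$, so the distribution is concentrated at $q=\pm1$. By \Eq{mixture}, $(u^0\pm u^1)(t_1+\tau)=e^{\pm\kappa\tau}$ for all $\tau$. The normalization $u\cdot u=-1$ then forces the transverse velocity to vanish.
\end{proof}

The bound also holds in the chiral model of Ref.~\onlinecite{Matsuda}. There an integration by parts shows that the unswitched response is proportional to $E^2\int_0^\infty(d\omega/\omega)|A_\omega(E)|^2$, with $S_\omega=\omega V$. Lemma~\ref{lem:waves} and part (ii) of Theorem~\ref{thm:global} do not use \Eq{tempered}, and they apply to $V$ alone with this single ray in place of the mass shell. Lemma~\ref{lem:mixture} and $\ddot V/\dot V=a$ then give \Eq{headline}.

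\subsection{Measurements of finite duration}

The bound does not require an eternal worldline.

\begin{theorem}\label{thm:finite}
For the window of \Eq{window} and any $\lambda>2\pi/|a(t_0)|$,
\be{finitebound}
\frac1{\beta(t_0,\lambda)}\ \ge\ \frac{|a(t_0)|}{2\pi}.
\ee
\end{theorem}

\begin{proof}
Set $t_0=0$. By Theorem~\ref{thm:local} it suffices to show that $|a(0)|\le\pi/\ell$ whenever $L_\ell$ is admissible. Let $f$ map the doubled lens $D$ conformally onto the strip $|\Imm f|<\ell$, with $f(0)=0$ and $f'(0)>0$. By uniqueness of the Riemann map and the symmetries of $D$, $f$ is odd and is real on $I_\ell$. In particular $f''(0)=0$, and $f$ maps $L_\ell$ onto the upper half of the strip.

Compare the bounded harmonic functions $\Imm f$ and $\Ree w$ on $L_\ell$. Near the arc $\Imm f<\ell$, while $\Ree w=\ell$ on it. On the base $\Imm f=0\le\Ree w$. The maximum principle gives $\Imm f\le\Ree w$. So $\Imm f(iy)\le y$, and hence $f'(0)\le1$.

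Lemma~\ref{lem:mixture} applies to $S_k\circ f^{-1}$ with $\kappa=\pi/\ell$. Because $f''(0)=0$, it gives $|\ddot S_k/\dot S_k|\le\kappa f'(0)\le\pi/\ell$ at $t=0$. With $n=a/|a|$ in \Eq{derivs}, the left side is $|a(0)|$.
\end{proof}

The constant $2\pi$ is optimal, as constant acceleration with $\lambda\to\infty$ shows.

\subsection{Two-sided bounds from the rapidity}

For linear motion let $y_\alpha$ be the half width of the largest strip about the real axis in which $\chi$ is holomorphic and $|\Imm\chi|\le\alpha$.

\begin{theorem}\label{thm:upper}
For linear motion and Gaussian switching,
\be{twosided}
\frac1{4y_{\pi/2}}\ \le\ T_*\ \le\ \frac1{2y_\pi}.
\ee
The two sides differ by at most a factor of two, and they coincide for constant acceleration.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Take $\kappa>0$ with $\pi/\kappa\le y_\pi$. The harmonic function $\Imm\chi$ vanishes on the real axis and is bounded by $\pi$ in the strip. The maximum principle gives $|\Imm\chi(t+iy)|\le\kappa y$ for $0<y<\pi/\kappa$. Let $S$ be $V$ or $U$, and put
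\be{Q}
\zeta=e^{\kappa z},\qquad Q(\zeta)=\exp\tfrac12\big[\pm\chi(z)-\kappa z\big],\qquad\text{so that}\qquad \kappa\,\frac{dS}{d\zeta}=Q^2 .
\ee
For $\Imm\zeta>0$ the argument of $Q$ lies in $[-\kappa y,0]$, so $Q$ has the form of \Eq{Stieltjes}. Integrate $Q^2$ from $\bar\zeta$ to $\zeta$ through the positive axis, and write $\varphi(s)=\arg(\zeta+s)$. The result is
\be{positivity}
\kappa\Imm S=Q_\infty^2\Imm\zeta+2Q_\infty\int d\nu(s)\,\varphi(s)+\iint d\nu(s)\,d\nu(s')\,\frac{\varphi(s)-\varphi(s')}{s'-s},
\ee
where the quotient means $-\varphi'(s)$ at $s'=s$. Since $\varphi>0$, $\varphi'<0$ and $Q\not\equiv0$, the right side is positive. Hence $h_*\ge y_\pi$.

\emph{Lower bound.} Take $\kappa>0$ with $\pi/\kappa\le h_*$. Then $\chi$ is holomorphic in the strip, and $F(\zeta)=V(z)$ satisfies \Eq{Pick}. For $0<\kappa y<\pi/2$, every term of \Eq{Pick} lies in the convex sector of arguments $[-2\kappa y,0]$. So $e^\chi=\kappa\zeta F'(\zeta)$ has argument in $[-\kappa y,\kappa y]$, and by continuity $|\Imm\chi|\le\kappa y$. Hence $y_{\pi/2}\ge h_*/2$.

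Theorem~\ref{thm:global} now gives \Eq{twosided}. Finally, $y_{\pi/2}\le y_\pi$ always, and $y_\alpha=\alpha/|a_0|$ for constant acceleration.
\end{proof}

%=========================================================
\section{Examples of the temperature for non-uniform acceleration}\label{sec:Examples}
%=========================================================
The first two examples are the profiles of Ref.~\onlinecite{Alsing}, with independent amplitude $a_0>0$ and rate $b_0>0$. In both, $a$ has a pole at $z=i\pi/2b_0$, so that $T_*\ge b_0/\pi$.

\subsection{$a(t)=a_0/\cosh^2(b_0t)$}

Here $\chi=(a_0/b_0)\tanh b_0t$. For $0<b_0y<\pi/2$,
\be{ex1chi}
0<\Imm\chi=\frac{a_0}{b_0}\,\frac{\sin2b_0y}{\cosh2b_0t+\cos2b_0y}\le\frac{a_0}{b_0}\tan b_0y,
\ee
with equality at $t=0$. Thus $y_\alpha=b_0^{-1}\arctan(\alpha b_0/a_0)$, and
\be{ex1}
\max\left\{\frac{b_0}\pi,\ \frac{b_0}{4\arctan(\pi b_0/2a_0)}\right\}\le T_*\le\frac{b_0}{2\arctan(\pi b_0/a_0)} .
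\ee
Both sides approach $a_0/2\pi$ for a long burst and $b_0/\pi$ for a short one. For $b_0=a_0$, the case plotted in Ref.~\onlinecite{Alsing}, $T_*$ lies between $2$ and $2.49$ times the Unruh temperature of the peak acceleration.

\subsection{$a(t)=a_0\tanh(b_0t)$}\label{sec:tanh}

Here $\chi=(a_0/b_0)\ln\cosh b_0t$. For $0<b_0y<\pi/2$,
\be{ex2chi}
|\Imm\chi|=\frac{a_0}{b_0}\,\big|\arctan(\tanh b_0t\,\tan b_0y)\big|\le a_0y .
\ee
So $y_\pi\ge\min(\pi/a_0,\pi/2b_0)$, and Theorem~\ref{thm:upper} bounds $T_*$ from above. Theorem~\ref{thm:bound} and the pole give the same value from below:
\be{ex2}
T_*=\frac{\max(a_0,2b_0)}{2\pi}.
\ee
A reversal of the acceleration therefore leaves $T_*$ at exactly the Unruh value until its rate exceeds $a_0/2$.

This family shows that Theorem~\ref{thm:bound} is sharp. At $b_0=a_0/2$ we have $a^2+2|\dot a|=a_0^2=(2\pi T_*)^2$ at every instant, so neither coefficient in $a^2+2|\dot a|$ can be increased. For $b_0\le a_0/2$, equality holds in \Eq{headline} although the motion is not uniform. The supremum must therefore be attained in the rigidity statement.

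For $b_0=a_0$ the whole function $T(t)$ is elementary. Integrating \Eq{UV} along vertical lines,
\be{ex2local}
a_0\Imm V=\cosh a_0t\,\sin a_0y,\qquad a_0\Imm U=\operatorname{artanh}\frac{\sin a_0y}{\cosh a_0t}.
\ee
Hence $T(t)=a_0/2\pi$ for all $t\ne0$, and $T(0)=a_0/\pi$. For $\lambda>\pi/a_0$, Theorem~\ref{thm:local} gives the reading at any instant as
\be{ex2reading}
\beta(t_0,\lambda)=\min\left\{\frac{2\pi}{a_0}-\frac{\pi^2}{a_0^2\lambda},\ \ \frac{\pi}{a_0}-\frac{\pi^2}{4a_0^2\lambda}+\frac{t_0^2}\lambda\right\}.
\ee

\subsection{Slowly varying acceleration}

Let $a$ be an analytic function of $\epsilon t$, positive at the instant considered. Put $\epsilon_1=\dot a/a^2$, $\epsilon_2=\ddot a/a^3$ and $Y=ay$. Up to a positive factor, the integrals in \Eq{root} are
\be{slow}
\sin Y+\int_0^Yds\left[\Big(\mp\frac{\epsilon_1}2s^2+\frac{\epsilon_1^2}8s^4\Big)\cos s+\frac{\epsilon_2}6s^3\sin s\right]+O(\epsilon^3).
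\ee
By the implicit function theorem, for small $\epsilon$ the first positive zeros are simple and lie near $\pi$. We use $\int_0^\pi s^2\cos s\,ds=-2\pi$ and $\int_0^\pi s^3\sin s\,ds=-\frac14\int_0^\pi s^4\cos s\,ds=\pi^3-6\pi$. The zeros are $Y_\pm=\pi[1\pm\epsilon_1+3\epsilon_1^2+(\pi^2/6-1)\epsilon_2]+O(\epsilon^3)$, and the smaller one gives
\be{adiabatic}
T(t)=\frac a{2\pi}\left[1+|\epsilon_1|-2\epsilon_1^2-\Big(\frac{\pi^2}6-1\Big)\epsilon_2+O(\epsilon^3)\right].
\ee
The first-order term selects the larger of Matsuda's two chiral temperatures,\cite{Matsuda} and by \Eq{resolution} it is measurable. It is absent from \Eq{Alsing}. Indeed, integration by parts shows that the non-oscillating choice of $\mathcal F$ is $i$ plus a \emph{real} first-order correction.

At a minimum of $a$ with $\ddot a>0$, \Eq{adiabatic} falls below $a/2\pi$. So the lower bound belongs to the readings $T_*$ and $1/\beta(t_0,\lambda)$, and does not hold pointwise for $T(t)$.

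\subsection{Stationary worldlines}

For a circular orbit of radius $R$, speed $v$ and Lorentz factor $\gamma_v$, \Eq{tube} first fails when $v\sinh\alpha=\alpha$, where $\alpha=\gamma_vvy/R$. Then $T_*=\gamma_vv/2\alpha R$, in agreement with Biermann \textit{et al.}\cite{Biermann}

On any stationary worldline with torsion $\varpi$ we have $|j|=|a||\varpi|$. Take the massless field in $d=3$, with transition rate $\mathcal R(E)$ and detailed balance temperature $T_{\rm eff}(E)$. If $T_{\rm eff}\le T'$ for all large $E$, then $\mathcal R(-E)-\mathcal R(E)=E/2\pi$ gives $\mathcal R(E)=O(Ee^{-E/T'})$. Since $P$ is the convolution of $\mathcal R$ with a Gaussian, it follows that $T_*\le T'$. Theorem~\ref{thm:bound} therefore gives
\be{stationary}
\limsup_{E\to\infty}T_{\rm eff}(E)\ \ge\ \frac{\sqrt{|a|^2+|a||\varpi|}}{2\pi}.
\ee
In the sense of this upper limit, \Eq{stationary} proves the observation of Good \textit{et al.}\cite{Good} for all stationary motions at once, with an explicit margin.

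%=========================================================
\section{Conclusion and Future Work}\label{sec:Conclusion}
%=========================================================
We have shown that the tunneling temperature of an arbitrarily moving observer is fixed exactly by the depth to which the worldline can be continued inside the forward tube. Equations~(\ref{root}) and (\ref{localformula}) replace the heuristic \Eq{Alsing} by a formula that is tied to a transition probability and needs no slowness assumption. The Unruh formula survives for arbitrary motion as an inequality. Among all worldlines that reach a given proper acceleration, the uniformly and linearly accelerated one is strictly the coldest.

These results have limits. They concern the lowest order in the detector coupling, and $T_*$ describes the envelope of the large-gap tail rather than an equilibrium state. At small gap the effective temperature can lie below $|a|/2\pi$.\cite{Good} We have not computed prefactors, for which Ref.~\onlinecite{Matsuda} has results in $1+1$ dimensions, nor the gap at which the tail sets in. For a detector that is never switched off we proved only $\beta\le2h_*$, which is the direction needed for the lower bound.

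Two extensions seem natural. We used only the first two moments of the distribution in \Eq{mixture}, and the higher moments should give sharp bounds involving higher derivatives of the acceleration. It would also be of interest to apply the same argument to the ray-tracing function of a moving mirror or a collapsing star, where it may bound the Hawking temperature from below by the peak rate of redshift.

\end{document}
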